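\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the closed subgroup inequality for the optimal constant of Young's convolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y(p_1,p_2;G)$ be the optimal constant of Young's convolution inequality on a locally compact group $G$.
Satomi proved that $Y(p_1,p_2;G)\leq Y(p_1,p_2;H)$ whenever $H$ is a closed subgroup of $G$.
We give a short proof of this theorem for all locally compact groups and all admissible exponents.
In the dual form of Young's inequality, the integrand is a weighted geometric mean of three probability densities on $G\times G$.
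On each coset of $H\times H$, its integral is at most $Y(p_1,p_2;H)$ times that of the corresponding arithmetic mean.
This comparison is linear, and so it passes from the cosets to the whole group by Fubini's theorem.
\end{abstract}

\section{Introduction}

The optimal constant of Young's convolution inequality on a locally compact group $G$ never exceeds that on a closed subgroup $H$ (Theorem \ref{thm:main}).
This was proved by Satomi \cite{Sat}, and the purpose of this paper is to give a simpler proof.
The proof needs no measure on $H\backslash G$, no rho-function, and no Minkowski integral inequality.
It relies only on the basic properties of Haar measure and of $L^p$-spaces.

All integrals over locally compact groups are taken with respect to left Haar measures, and $q'$ denotes the H\"older conjugate of $1\leq q\leq\infty$.
Our conventions for the convolution and for the modular function $\Delta$ of $G$ are
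\begin{equation}\label{eq:conventions}
  \phi_1*\phi_2(y):=\int_G\phi_1(x)\phi_2(x^{-1}y)\,dx,
  \qquad
  \int_G\phi(x^{-1})\,dx=\int_G\frac{\phi(x)}{\Delta(x)}\,dx.
\end{equation}
In particular, the substitution $x\mapsto yx$ gives
\begin{equation}\label{eq:mass}
  \int_G(\phi\Delta)(x^{-1}y)\,dx=\int_G\phi(x)\,dx
  \qquad(\phi\in L^1(G),\ y\in G).
\end{equation}
We write $C_c(G)$ for the real-valued continuous functions with compact support, and $C_c^+(G)$ for the non-negative ones.

\begin{definition}[{\cite[Section 2]{KR}, \cite[Definition 1.1]{Sat}}]
Let the exponents $p_1,p_2,p$ satisfy
\begin{equation}\label{eq:exponents}
  1\leq p_1,p_2,p\leq\infty,\qquad \frac1{p_1}+\frac1{p_2}=1+\frac1p.
\end{equation}
The optimal constant of a locally compact group $G$ is
\[
  Y(p_1,p_2;G):=\sup\bigl\{\|\phi_1*(\phi_2\Delta^{1/p_1'})\|_p
  \bigm| \phi_1,\phi_2\colon G\to\mathbb C,\ \|\phi_1\|_{p_1}=\|\phi_2\|_{p_2}=1\bigr\}.
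\]
\end{definition}

\begin{theorem}[{Satomi \cite[Theorem 1.2]{Sat}}]\label{thm:main}
Let $G$ be a locally compact group and $H$ a closed subgroup of $G$.
For all exponents with \eqref{eq:exponents},
\[
  Y(p_1,p_2;G)\leq Y(p_1,p_2;H).
\]
\end{theorem}

Neither group is assumed to be unimodular, $\sigma$-compact, or metrizable.
To describe the proof, we put
\[
  \alpha:=\frac1{p_1'},\qquad \beta:=\frac1{p_2'},\qquad \gamma:=\frac1p,\qquad p_3:=p'.
\]
Then \eqref{eq:exponents} says that $(\alpha,\beta,\gamma)$ lies in the triangle $\alpha,\beta,\gamma\geq0$, $\alpha+\beta+\gamma=1$, and
\begin{equation}\label{eq:weights}
  \frac1{p_1}=\beta+\gamma,\qquad \frac1{p_2}=\alpha+\gamma,\qquad \frac1{p_3}=\alpha+\beta.
\end{equation}
By duality, we have to bound the integral of $u^\alpha v^\beta w^\gamma$ for three specific probability densities $u,v,w$ on $G\times G$.
The idea is to look at the single function
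\begin{equation}\label{eq:idea}
  Y(p_1,p_2;H)\,(\alpha u+\beta v+\gamma w)-u^\alpha v^\beta w^\gamma.
\end{equation}
Young's inequality on $H$ shows that \eqref{eq:idea} has a non-negative integral over every right coset of $H\times H$.
Its integral over $G\times G$ is therefore non-negative, and this is the theorem.

The paper is arranged as follows.
Section \ref{sec:comparison} relates the proof to earlier ones and identifies the ideas taken from them.
Section \ref{sec:vertices} deals with the three vertices of the triangle of exponents.
Section \ref{sec:proof} proves Theorem \ref{thm:main} for all the other exponents.

\section{Comparison with some known proofs}\label{sec:comparison}

This section serves only for comparison and attribution, and the proof does not depend on the results quoted in it.

For a closed normal subgroup $H$, Cowling--Martini--M\"uller--Parcet \cite[Proposition 2.2]{CMMP} proved the stronger bound $Y(p_1,p_2;G)\leq Y(p_1,p_2;H)Y(p_1,p_2;G/H)$.
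Earlier cases are due to Beckner \cite[Section IV.5]{Bec} and Klein--Russo \cite[Lemma 2.4]{KR}.
Recently, Wu--Yang \cite[Theorem 1.1]{WY} determined $Y(p_1,p_2;G)$ for second countable $G$.
Their argument quotes Theorem \ref{thm:main} for the Iwasawa subgroup of a semisimple group, and adapts Satomi's method to the reverse inequality in that setting \cite[Proposition 4.1]{WY}.

For an arbitrary closed subgroup, the only earlier proof that we know is Satomi's.
It disintegrates the Haar measure over $H\backslash G$, using the existence theorems for rho-functions and quasi-invariant measures \cite[Proposition 2.56 and Theorem 2.58]{Fol}.
The estimates on the cosets are then assembled by Minkowski's integral inequality and a three-factor H\"older inequality on $H\backslash G$.
For this purpose the integrals over $H$ have to be weighted so that they descend to $H\backslash G$, and their integrals over $H\backslash G$ have to be computed.
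These steps disappear when one works with \eqref{eq:idea}, because only the \emph{sign} of an integral over each coset matters.
Table \ref{tab:comparison} summarizes the differences.

\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs of Theorem \ref{thm:main}}\label{tab:comparison}
\vspace{8pt}
\small
\begin{tabular}{l||l|l}
 & Satomi \cite[Sections 3 and 4]{Sat} & This paper\\
\hline\hline
Form of the inequality & Norm form & Dual form on $C_c^+(G)$\\
\hline
Relating $G$ to $H$ & Rho-function, measure on $H\backslash G$ & Fubini's theorem\\
\hline
Estimate on a coset & Young and H\"older on $H$ & The same\\
\hline
Assembling the cosets & Minkowski, H\"older on $H\backslash G$ & AM--GM for three numbers\\
\hline
Exceptional exponents & Three edges & Three vertices
\end{tabular}
\end{table}

Three ingredients of our proof are borrowed.
The factorization $u^\alpha v^\beta w^\gamma$ comes from the classical proof of Young's inequality with constant $1$; see Lieb--Loss \cite[proof of Theorem 4.2]{LL}.
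The application of Young's inequality on a pair of cosets, with the H\"older estimate \eqref{eq:holder} reconciling the two modular functions, is taken from Satomi \cite[Example 4.4 (1) and Subsection 4.3]{Sat}.
Our numbers $A,B,D$ are unweighted versions of his $S,T,U$.
Finally, Lemma \ref{lem:positive} is standard, and its proof is the exchange of integrals that underlies Weil's integral formula (compare \cite[Section 2.6]{Fol}).
What we add is the linear comparison \eqref{eq:idea} on $G\times G$, which makes this elementary lemma sufficient.

\section{Optimal constant at the vertices}\label{sec:vertices}

In this section, we settle the case where one of $p_1,p_2,p_3$ is infinite.
By \eqref{eq:weights}, this happens exactly when one of $\alpha,\beta,\gamma$ equals $1$, that is, for the three pairs below.

\begin{lemma}\label{lem:vertices}
If $(p_1,p_2)$ is $(\infty,1)$, $(1,\infty)$, or $(1,1)$, then $Y(p_1,p_2;G)=1$ for every locally compact group $G$.
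\end{lemma}

\begin{proof}
We have
\[
  \|\phi_1*(\phi_2\Delta)\|_\infty\leq\|\phi_1\|_\infty\|\phi_2\|_1,\quad
  \|\phi_1*\phi_2\|_\infty\leq\|\phi_1\|_1\|\phi_2\|_\infty,\quad
  \|\phi_1*\phi_2\|_1\leq\|\phi_1\|_1\|\phi_2\|_1
\]
by \eqref{eq:mass}, by the definition of the convolution, and by Fubini's theorem, respectively.
Equality holds when the $L^1$-factors are non-negative and the $L^\infty$-factor, if there is one, is the constant $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we treat the remaining exponents.
Subsections \ref{subsec:positive} and \ref{subsec:dual} contain two standard lemmas with their proofs, and Subsection \ref{subsec:completion} contains the main argument.

\subsection{Positivity of the Haar integral from the cosets}\label{subsec:positive}

\begin{lemma}\label{lem:positive}
Let $M$ be a closed subgroup of a locally compact group $L$.
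If $f\in C_c(L)$ satisfies $\int_M f(mz)\,dm\geq0$ for every $z\in L$, then $\int_L f(z)\,dz\geq0$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^+(L)$ which is positive on $\supp f$, and put $N(z):=\int_M\eta(m^{-1}z)\,dm$.
The function $N$ is continuous, is positive wherever $\eta$ is, and satisfies $N(mz)=N(z)$ for $m\in M$ by the left invariance of $dm$.
Thus $f_0:=f/N$, taken to be $0$ where $N=0$, belongs to $C_c(L)$.
Fubini's theorem and the substitution $z\mapsto mz$ give
\[
  \int_L f(z)\,dz
  =\int_M\int_L f_0(z)\,\eta(m^{-1}z)\,dz\,dm
  =\int_L\eta(z)\int_M f_0(mz)\,dm\,dz.
\]
Here both integrands lie in $C_c(M\times L)$ because $M$ is closed.
Wherever $\eta(z)>0$, the last inner integral equals $N(z)^{-1}\int_M f(mz)\,dm\geq0$.
\end{proof}

\subsection{Dual form of Young's inequality}\label{subsec:dual}

For $\phi_1,\phi_2,\phi_3\in C_c^+(G)$, we define $F\in C_c^+(G\times G)$ by
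\begin{equation}\label{eq:F}
  F(x,y):=\phi_1(x)\,(\phi_2\Delta^\alpha)(x^{-1}y)\,\phi_3(y).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $p_1,p_2,p_3<\infty$.
If $\int_{G\times G}F\leq Y_0$ whenever $\phi_i\in C_c^+(G)$ and $\|\phi_i\|_{p_i}=1$ for $i=1,2,3$, then $Y(p_1,p_2;G)\leq Y_0$.
\end{lemma}

\begin{proof}
Taking the supremum over $\phi_3$ gives $\|\phi_1*(\phi_2\Delta^\alpha)\|_p\leq Y_0$ for $\phi_1,\phi_2\in C_c^+(G)$ of norm one.
For arbitrary $\phi_i\in L^{p_i}(G)$ of norm one ($i=1,2$), density provides $\phi_{i,n}\in C_c^+(G)$ of norm one which converge to $|\phi_i|$ almost everywhere.
Translations and inversion preserve null sets, so Fatou's lemma gives
\[
  |\phi_1|*(|\phi_2|\Delta^\alpha)\leq\liminf_{n\to\infty}\phi_{1,n}*(\phi_{2,n}\Delta^\alpha)
\]
at every point.
The right side has $L^p$-norm at most $Y_0$, by Fatou's lemma again if $p<\infty$ and trivially if $p=\infty$.
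\end{proof}

\subsection{Completing the proof}\label{subsec:completion}

We use the convention $0^0=1$, so that the edges of the triangle need no separate argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Y_0:=Y(p_1,p_2;H)$ is finite and, by Lemma \ref{lem:vertices}, that $p_1,p_2,p_3<\infty$.
Let $\phi_i\in C_c^+(G)$ satisfy $\|\phi_i\|_{p_i}=1$ for $i=1,2,3$, and let $F$ be as in \eqref{eq:F}.
By Lemma \ref{lem:dual}, our task is to prove $\int_{G\times G}F\leq Y_0$.

Put $a:=\phi_1^{p_1}$, $b:=\phi_2^{p_2}$, $c:=\phi_3^{p_3}$, and define $u,v,w\in C_c^+(G\times G)$ by
\[
  u(x,y):=(b\Delta)(x^{-1}y)\,c(y),\qquad
  v(x,y):=a(x)\,c(y),\qquad
  w(x,y):=a(x)\,b(x^{-1}y).
\]
Each of them has integral $1$, by \eqref{eq:mass} and left invariance.

Fix $x,y\in G$.
We write $I(f):=\int_H\int_H f(hx,ky)\,dh\,dk$ for $f\in C_c(G\times G)$, and
\begin{align*}
  A&:=\int_H a(hx)\,dh, & B&:=\int_H b(x^{-1}hy)\,dh,\\
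  C&:=\int_H c(hy)\,dh, & D&:=\int_H (b\Delta)(x^{-1}h^{-1}y)\,dh.
\end{align*}
All these integrands are continuous and compactly supported, since $H$ is closed.
Substituting $h\mapsto kh$ in $I(u)$ and $k\mapsto hk$ in $I(w)$, we find
\begin{equation}\label{eq:products}
  I(u)=DC,\qquad I(v)=AC,\qquad I(w)=AB.
\end{equation}

Let $\Delta_H$ be the modular function of $H$, and define $\psi\in C_c^+(H)$ by
\[
  \psi(h):=\frac{(\phi_2\Delta^\alpha)(x^{-1}hy)}{\Delta_H(h)^\alpha}
  =\left(\frac{(b\Delta)(x^{-1}hy)}{\Delta_H(h)}\right)^{\alpha}b(x^{-1}hy)^\gamma.
\]
The function in the large parentheses has integral $D$, by \eqref{eq:conventions} for $H$.
As $1/p_2=\alpha+\gamma$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \|\psi\|_{L^{p_2}(H)}\leq D^\alpha B^\gamma.
\end{equation}
We now apply, in turn, Young's inequality on $H$ paired with the function $k\mapsto\phi_3(ky)$, then \eqref{eq:holder} with \eqref{eq:weights}, and then the weighted AM--GM inequality with \eqref{eq:products}:
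\begin{align*}
  I(F)&=\int_H\int_H\phi_1(hx)\,(\psi\Delta_H^\alpha)(h^{-1}k)\,\phi_3(ky)\,dh\,dk\\
  &\leq Y_0\,A^{1/p_1}\,\|\psi\|_{L^{p_2}(H)}\,C^{1/p_3}\\
  &\leq Y_0\,(DC)^\alpha(AC)^\beta(AB)^\gamma\\
  &\leq Y_0\,I(\alpha u+\beta v+\gamma w).
\end{align*}

This holds for all $x,y\in G$.
Hence Lemma \ref{lem:positive} applies to the closed subgroup $H\times H\subset G\times G$ and the function $f:=Y_0(\alpha u+\beta v+\gamma w)-F$, and it yields
\[
  \int_{G\times G}F\leq Y_0\int_{G\times G}(\alpha u+\beta v+\gamma w)=Y_0(\alpha+\beta+\gamma)=Y_0.\qedhere
\]
\end{proof}

\end{document}
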